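\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Leb}{\mathcal{L}}
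\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pa}{\partial}
\newcommand{\var}{\mathbf{var}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\title[Brakke flow with fixed boundary in any codimension]{Brakke flow with fixed boundary:\\ existence in any codimension and without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be any closed subset of Euclidean space, and let $\Gamma_0$ be a relatively closed, countably $k$-rectifiable subset of its complement, with finite measure. We construct a global-in-time integral Brakke flow starting from $\Gamma_0$ which keeps the homotopic spanning conditions satisfied by $\Gamma_0$. If $\Gamma_0$ spans near each point of $\Sigma$, the flow has fixed boundary $\Sigma$, and it subconverges to a stationary varifold with that boundary. The codimension is arbitrary, and $\Gamma_0$ need not bound a partition. As a consequence, the existence theorem of Stuvard and Tonegawa extends from strictly convex to mean convex domains. Mean convexity is shown to be necessary for the flow to remain in the domain.

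\medskip
\textsc{Keywords:} mean curvature flow, varifolds, elliptic regularization, Plateau's problem.

\medskip
\textsc{AMS Math Subject Classification (2020):} 53E10 (primary), 49Q20, 49Q05.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{mean curvature flow} (MCF) is a family $\{\Gamma(t)\}_{t\ge0}$ of $k$-dimensional surfaces in $\R^{n+1}$ whose normal velocity is the mean curvature vector. This paper concerns the Dirichlet problem: given a surface $\Gamma_0$ with boundary $\Sigma$, find a MCF which starts from $\Gamma_0$ and remains attached to $\Sigma$ forever. One may think of a soap film on a wire frame, or of a network in space with fixed end points. Such objects are singular from the start, so we use Brakke's weak formulation \cite{Brakke,Ton}. A Brakke flow is allowed to disappear at any moment, and the content of an existence theorem lies in what prevents it from doing so.

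Stuvard and Tonegawa \cite{ST21}, building on work of Kim and Tonegawa \cite{KT}, solved the problem for closed rectifiable $\Gamma_0$ under three structural conditions. The codimension is one; $\Sigma$ lies on the boundary of a strictly convex $C^2$ domain $U$ containing $\Gamma_0$; and $\Gamma_0$ divides $U$ into finitely many labelled open sets. We remove all three. Our standing hypotheses are the following.

\begin{assumption}\label{ass:main}
Integers $1\le k\le n$ are fixed, and $q:=n+1-k$.
\begin{itemize}
\item[(H1)] $\Sigma\subset\R^{n+1}$ is closed, possibly empty, and $\Omega:=\R^{n+1}\setminus\Sigma$.
\item[(H2)] $\Gamma_0\subset\Omega$ is relatively closed and countably $k$-rectifiable, and $M:=\Ha^k(\Gamma_0)<\infty$.
\end{itemize}
\end{assumption}

In place of a partition we use the maps which cannot be deformed off $\Gamma_0$.

\begin{definition}\label{def:probe}
Let $P$ be a finite simplicial complex of dimension at most $q$, and let $Q$ be a subcomplex. A \emph{probe} is a continuous map $\gamma\colon P\to\Omega$ with $\gamma(Q)\cap\Gamma_0=\emptyset$. It is \emph{closed} if $Q=\emptyset$. It is \emph{blocked} if every probe homotopic to it through probes meets $\Gamma_0$. A point of $\Sigma$ is \emph{anchored} if each of its neighborhoods contains the image of a closed blocked probe.
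\end{definition}

For a film in $\R^3$, a small loop around the wire is the typical closed blocked probe, and a short segment crossing the film is the typical blocked probe with $Q\neq\emptyset$. In rough terms, the main result reads as follows.

\begin{theoremletter}\label{thm:A}
Under (H1)--(H2), there is an integral Brakke flow $\{V_t\}_{t\ge0}$ in $\Omega$, starting from $\Gamma_0$, whose support meets every closed blocked probe at every time. If all points of $\Sigma$ are anchored, then
\[
(\clos(\spt\|V_t\|))\setminus\Omega=\Sigma\qquad\text{for all }t\ge0,
\]
and along a sequence $t_j\to\infty$ the flow converges to a stationary integral varifold with the same spanning property and the same boundary.
\end{theoremletter}

The full statements are Theorem \ref{thm:main} and Corollary \ref{cor:main}. They include a spanning property in space-time, and a condition under which no measure is lost at $t=0$. That condition and the anchoring condition both hold for every finite union of compact piecewise smooth $k$-manifolds with boundary (Example \ref{ex:manifolds}). Thus the theorem applies to M\"obius bands, to films with triple junctions on knotted wires, and to trees in $\R^3$.

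Theorem \ref{thm:A} also applies to the data of \cite{ST21} in any bounded Lipschitz domain $U$. The flow may then leave $U$, and we determine when it does not.

\begin{theoremletter}\label{thm:B}
The existence theorem of \cite{ST21}, with its moving partition, holds in every bounded $C^2$ domain whose boundary has non-negative mean curvature, and in every bounded convex domain. Infinitely many phases are allowed. Conversely, if the boundary of a bounded $C^2$ domain has negative mean curvature somewhere, then there is a smooth initial datum from which every Brakke flow in $\Omega$ with fixed boundary leaves the domain.
\end{theoremletter}

See Theorems \ref{thm:main2} and \ref{thm:sharp}. The phases also satisfy the volume identity which characterizes the canonical flows of \cite{ST24}.

\smallskip
We now compare these results with earlier work. For graphs and for level sets, the Dirichlet problem in mean convex domains was treated in \cite{Huisken} and \cite{SZ}, respectively; the role of mean convexity goes back to \cite{JS}. These methods do not allow junctions. Brakke's construction \cite{Brakke} works in any codimension, but it does not exclude the trivial flow. The non-trivial flows of \cite{KT,ST21,ST24} are boundaries of partitions, and strict convexity is still assumed in later uses of the fixed boundary theorem, such as \cite{ST24,Motegi}. A free boundary version in a half-space is given in \cite{Scapin}. Lohmann and Tonegawa \cite{LT} adapt Brakke's scheme to one-dimensional currents without boundary in any codimension, for branched transport energies.

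Ilmanen's elliptic regularization \cite{Ilm} produces non-trivial flows from integral cycles. Schulze and White \cite{SW} use it for clusters, by means of chains with coefficients in a finite group; see also \cite{Tashiro,ADMS}. White \cite{White} uses it to prescribe a smooth boundary in the sense of chains mod $2$, which excludes triple junctions. His theory covers Riemannian ambient spaces and boundary regularity, neither of which is addressed here. To our knowledge, Theorem \ref{thm:A} is the first existence theorem for non-trivial Brakke flows from general rectifiable sets which requires neither a partition nor a chain, and no regularity or position of the boundary.

Our proof combines Ilmanen's method with the homotopic formulation of Plateau's problem, due to Harrison and Pugh \cite{HP} and developed in \cite{DGM,DDG,DDG2}. Homotopies in the complement of the space-time track of a MCF were studied by White in \cite{White95}. Further debts are recorded where they occur.

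\section{Definitions, Notation, and Main Results}

\subsection{Basic notation}
We follow the notation of \cite{ST21}. Thus $\R^+=[0,\infty)$, the open and closed balls are $U_r(x)$ and $B_r(x)$, and $\clos$ is the closure in the ambient Euclidean space. The support of a Radon measure on an open set is a relatively closed subset of that set. A set $E$ of finite perimeter in an open set has perimeter measure $\|\nabla\chi_E\|$, reduced boundary $\pa^*E$ and outer normal $\nu_E$, all taken in that open set. Unless stated otherwise, $C$ denotes a constant depending only on $n$. A $C^2$ domain is \emph{mean convex} if the mean curvature of its boundary is non-negative, with the sign for which balls are mean convex.

\subsection{Varifolds}
We refer to \cite{Allard,Simon}. A plane $S$ is identified with the orthogonal projection onto it. A varifold $V$ has weight $\|V\|$ and first variation $\delta V(g)=\int S\cdot\nabla g(x)\,dV(x,S)$. It has generalized mean curvature $h=h(\cdot,V)\in L^1_{loc}(\|V\|)$ if $\delta V(g)=-\int h\cdot g\,d\|V\|$ for all compactly supported $C^1$ fields $g$. The rectifiable varifold carried by $\Gamma$ with multiplicity $\theta$ is $\var(\Gamma,\theta)$.

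\subsection{Brakke flow}
\begin{definition}\label{def:flow}
A family $\{V_t\}_{t\ge0}$ of $k$-varifolds in an open set $O$ is a \emph{Brakke flow} if:
\begin{itemize}
\item[(a)] for a.e.\ $t$, $V_t$ is integral and has generalized mean curvature $h$;
\item[(b)] $\sup_{t\le T}\|V_t\|(A)+\int_0^T\int_A|h|^2\,d\|V_t\|dt<\infty$ for all $T>0$ and compact $A\subset O$;
\item[(c)] for all $0\le t_1<t_2$ and $\phi\in C^1_c(O\times\R^+;\R^+)$,
\begin{equation}\label{e:brakke}
\|V_t\|(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big(-\phi|h|^2+\nabla\phi\cdot h+\pa_t\phi\big)\,d\|V_t\|dt .
\end{equation}
\end{itemize}
It has \emph{fixed boundary} $\Sigma$ if moreover, for all $T\ge0$,
\begin{gather}
\|V_T\|(O)+\int_0^T\!\!\int_O|h|^2\,d\|V_t\|dt\le\|V_0\|(O)<\infty,\label{e:energy}\\
(\clos(\spt\|V_T\|))\setminus O=\Sigma.\label{e:boundary}
\end{gather}
\end{definition}

This is the notion of fixed boundary in \cite[Definition 2.1]{ST21}. We write $d\mu:=d\|V_t\|dt$, a measure on $O\times\R^+$. The flow \emph{starts from} $\Gamma_0$ if $V_0=\var(\Gamma_0,1)$. In that case its \emph{track} and the slices of the track are
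\[
\cM:=\spt\mu\cup(\Gamma_0\times\{0\}),\qquad\Gamma(t):=\{x:(x,t)\in\cM\}.
\]

Let $d\Pi$ be the motion invariant measure on affine $q$-planes of $\R^{n+1}$. We normalize it so that Crofton's formula \cite[3.2.26]{Federer} reads
\begin{equation}\label{e:crofton}
\Ha^k(A)=\int\Ha^0(A\cap\Pi)\,d\Pi\qquad\text{for countably $k$-rectifiable Borel sets }A.
\end{equation}

\begin{definition}
$\Gamma_0$ is \emph{taut} if, for a.e.\ $\Pi$ and every $x\in\Pi\cap\Gamma_0$, there are arbitrarily small $r>0$ such that the inclusion of the disc $\Pi\cap B_r(x)$, with its boundary sphere as $Q$, is a blocked probe.
\end{definition}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:main}, there is a Brakke flow $\{V_t\}_{t\ge0}$ in $\Omega$ which starts from $\Gamma_0$, satisfies \eqref{e:energy}, and has the following properties.
\begin{enumerate}
\item If $\gamma\colon P\to\Omega$ is a blocked probe and $\tau\colon P\to\R^+$ is continuous and vanishes on $Q$, then $(\gamma(p),\tau(p))\in\cM$ for some $p\in P$.
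\item For every $t\ge0$, $\spt\|V_t\|$ meets every closed blocked probe. In particular, if all points of $\Sigma$ are anchored, the flow has fixed boundary $\Sigma$.
\item If $\Gamma_0$ is taut, then $\lim_{t\downarrow0}\|V_t\|=\Ha^k\mres\Gamma_0$.
\item For every $t\ge0$, $\spt\|V_t\|\subset\Gamma(t)\subset\clos\conv(\Gamma_0\cup\Sigma)$ and $\Ha^k(\Gamma(t))\le CM$. For a.e.\ $t$, $V_t=\var(\Gamma(t),\theta_t)$ with $\theta_t\ge1$.
\end{enumerate}
\end{theorem}

The next hypotheses are those of \cite[Assumption 1.1]{ST21}, except that there $U$ is strictly convex and $C^2$, and $N$ is finite.

\begin{assumption}\label{ass:domain}
Let $k=n$ and $2\le N\le\infty$.
\begin{itemize}
\item[(B1)] $U\subset\R^{n+1}$ is a bounded Lipschitz domain.
\item[(B2)] $\Gamma_0\subset U$ is relatively closed and countably $n$-rectifiable, and $M=\Ha^n(\Gamma_0)<\infty$.
\item[(B3)] $U\setminus\Gamma_0$ is the disjoint union of $N$ non-empty open sets $E_{0,i}$.
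\item[(B4)] $\pa\Gamma_0:=(\clos\Gamma_0)\setminus U$ is non-empty, and each of its points lies in the closure of at least two of the sets $F_i:=(\clos E_{0,i})\setminus(U\cup\pa\Gamma_0)$.
\end{itemize}
\end{assumption}

In this setting Assumption \ref{ass:main} holds with $\Sigma=\pa\Gamma_0$.

\begin{theorem}\label{thm:main2}
Under Assumption \ref{ass:domain}, the flow of Theorem \ref{thm:main} has fixed boundary $\pa\Gamma_0$ in $\Omega=\R^{n+1}\setminus\pa\Gamma_0$. If $\Ha^n(\Gamma_0\setminus\bigcup_i\pa^*E_{0,i})=0$, then $\lim_{t\downarrow0}\|V_t\|=\Ha^n\mres\Gamma_0$.

Suppose in addition that
\begin{itemize}
\item[(B5)] $U$ is the intersection of a family of bounded mean convex $C^2$ domains.
\end{itemize}
Then $\cM\subset U\times\R^+$, and $\{V_t\}$ is a Brakke flow in $U$ with fixed boundary $\pa\Gamma_0$. Moreover, there are open sets $E_i(t)\subset U$ with $E_i(0)=E_{0,i}$ such that, for all $t\ge0$ and $0\le t_1<t_2$:
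\begin{enumerate}
\item $U\setminus\Gamma(t)$ is the disjoint union of the $E_i(t)$, and $\Gamma(t)=U\cap\pa\big(\bigcup_iE_i(t)\big)$;
\item $(\clos\Gamma(t))\setminus U=\pa\Gamma_0$, and $E_i(t)$ coincides with $E_{0,i}$ outside $\conv(\Gamma_0\cup\pa\Gamma_0)$;
\item $\|\nabla\chi_{E_i(t)}\|\le\|V_t\|$ and $\sum_i\|\nabla\chi_{E_i(t)}\|\le2\|V_t\|$ in $U$;
\item $\sum_i\Leb^{n+1}(E_i(t_1)\triangle E_i(t_2))\le CM\sqrt{t_2-t_1}$;
\item for $E=E_i$ and all $\phi\in C^1(\clos U\times\R^+)$,
\begin{equation}\label{e:volume}
\int_{E(t)}\phi\,dx\,\Big|_{t=t_1}^{t_2}=\int_{t_1}^{t_2}\Big(\int_{E(t)}\pa_t\phi\,dx+\int_{\pa^*E(t)}\phi\,h\cdot\nu_{E(t)}\,d\Ha^n\Big)dt .
\end{equation}
\end{enumerate}
\end{theorem}

Every bounded convex domain satisfies (B5). Indeed, if $x\notin U$, take an open half-space containing $U$ but not $x$, and in it a bounded smooth convex domain with a flat face on the bounding hyperplane. A large dilation about an interior point of that face contains $U$ but not $x$. Theorems \ref{thm:main} and \ref{thm:main2} therefore contain \cite[Theorems 2.2 and 2.3]{ST21}, together with the identity \eqref{e:volume} added in \cite{ST24}. Among $C^2$ domains, (B5) is optimal.

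\begin{theorem}\label{thm:sharp}
Let $U$ be a bounded $C^2$ domain which is not mean convex. There are a smooth $\Gamma_0$ satisfying Assumption \ref{ass:domain} with $N=2$, and a time $T$, such that every Brakke flow in $\R^{n+1}\setminus\pa\Gamma_0$ starting from $\Gamma_0$ has $\Gamma(T)\cap U=\emptyset$. Consequently, there is no Brakke flow in $U$ which starts from $\Gamma_0$, has fixed boundary $\pa\Gamma_0$, and satisfies $\clos\cM\subset(U\cup\pa\Gamma_0)\times\R^+$.
\end{theorem}

The last inclusion holds for the flows of Theorem \ref{thm:main2} under (B5), and for those of \cite{ST21}. Finally, we describe the limit as $t\to\infty$.

\begin{corollary}\label{cor:main}
For the flow of Theorem \ref{thm:main} there are times $t_j\to\infty$ such that $V_{t_j}$ converges to a stationary integral varifold $V_\infty$ in $\Omega$ with $\|V_\infty\|(\Omega)\le M$. The set $\spt\|V_\infty\|$ meets every closed blocked probe, and its closure contains all anchored points of $\Sigma$. Under Assumption \ref{ass:domain}, if $U$ is strictly convex, or is $C^2$ with positive mean curvature, then $(\clos(\spt\|V_\infty\|))\setminus U=\pa\Gamma_0$.
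\end{corollary}

\subsection{Strategy and structure of the paper}
Following Ilmanen, we add a variable $z$ and minimize $(k+1)$-dimensional area with the weight $\exp(-z/\eps)$. A minimizer moves by mean curvature when it is translated downwards with speed $1/\eps$. As $\eps\to0$, these translating flows converge to the product of a line with the desired flow.

We minimize among closed sets which meet all lifts of blocked probes to $\Omega\times\R$. There is then no boundary operator and no compactness theorem for chains, and three things have to be proved by other means. Integrality of the minimizer follows from a deformation argument. The mass bounds follow from a one-sided variation in the vertical direction; this variation preserves $\Sigma\times\R$, which is why nothing is required of $\Sigma$. Non-triviality follows because the spanning condition passes to the limit.

Section \ref{sec:prelim} collects facts on general Brakke flows. The translating flows are constructed in Section \ref{sec:approx}. Their limit is studied in Section \ref{sec:limit}, which proves Theorem \ref{thm:main}. Theorems \ref{thm:main2} and \ref{thm:sharp} are proved in Section \ref{sec:boundary}. Section \ref{sec:plateau} contains the proof of Corollary \ref{cor:main} and some examples.

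\section{Preliminaries}\label{sec:prelim}

\subsection{Known properties of Brakke flows}
The following facts hold for $k$-dimensional Brakke flows in an open subset $O$ of any Euclidean space; see \cite[3.7 and 6.3]{Brakke}, \cite[Sections 6, 7, 12]{Ilm} and \cite[Chapter 3]{Ton}.

\begin{itemize}
\item[(F1)] For $\phi\in C_c^2(O;\R^+)$ and $t_1<t_2$,
\[
\|V_{t_2}\|(\phi)-\|V_{t_1}\|(\phi)\le(t_2-t_1)\,\|\nabla^2\phi\|_\infty\sup_{t\le t_2}\|V_t\|(\spt\phi).
\]
Hence the one-sided limits exist and satisfy $\|V_{t+}\|\le\|V_t\|\le\|V_{t-}\|$, with equality outside a countable set of times.

\item[(F2)] If $U_r(x)\subset O$ and $\|V_t\|(U_r(x))=0$, then $\|V_s\|(U_{\sqrt{r^2-2k(s-t)}}(x))=0$ for $t\le s<t+r^2/(2k)$. Hence $\spt\|V_t\|\times\{t\}\subset\spt\mu$ for all $t>0$.

\item[(F3)] There are $c_0,\Lambda>0$, depending only on $k$, such that
\[
\|V_{t-r^2}\|(B_{\Lambda r}(x))\ge c_0r^k
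\]
whenever $(x,t)\in\spt\mu$, $0<r^2<t$ and $B_{\Lambda r}(x)\subset O$.

\item[(F4)] Let $\{V^j_t\}$ be Brakke flows with $\sup_j\sup_{t\le T}\|V^j_t\|(A)<\infty$ for all $T$ and compact $A\subset O$. Then there are a subsequence and a Brakke flow $\{V_t\}$ such that $\|V_t^j\|\to\|V_t\|$ for every $t\ge0$. Along this subsequence, $\int_0^T\int\phi|h|^2\,d\|V_t^j\|dt$ is lower semicontinuous for each $\phi\in C_c(O;\R^+)$.
\end{itemize}

Property (F3) is the clearing out lemma. In this form it follows from the localized version of Huisken's formula \cite{Ecker}, by which
\[
s\mapsto\int\Big(1-\frac{|x'-y|^2+2k(s-\tau)}{r^2}\Big)_+^3\,\frac{\exp\big(-|x'-y|^2/4(\tau-s)\big)}{(4\pi(\tau-s))^{k/2}}\,d\|V_s\|(x')
\]
is non-increasing. Indeed, $(x,t)$ is a limit of points $(y,t')$ at which $V_{t'}$ has a tangent plane with multiplicity at least one. One compares $s=t-r^2$ with $s=t'$, lets $\tau\downarrow t'$, and then lets $(y,t')\to(x,t)$.

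\subsection{The track}
In the next two lemmas, $\{V_t\}$ is any Brakke flow in $\Omega$ starting from $\Gamma_0$.

\begin{lemma}\label{l:track}
We have $\Gamma(0)=\Gamma_0$ and $\spt\|V_t\|\subset\Gamma(t)\subset\clos\conv(\Gamma_0\cup\Sigma)$ for all $t\geq0$. For $t>0$, $\Ha^k\mres\Gamma(t)\le C\|V_{t-}\|$. Almost every $t$ is \emph{good}, meaning that $\Gamma(t)$ is countably $k$-rectifiable and $V_t=\var(\Gamma(t),\theta_t)$ with an integer valued $\theta_t\ge1$.
\end{lemma}

\begin{proof}
The first sentence follows from (F2). For the convex hull, apply (F2) at time $0$ to balls of radius $R$ in an open half-space disjoint from $\Gamma_0\cup\Sigma$, and note that $R-\sqrt{R^2-2kt}\to0$ as $R\to\infty$.

Let $A\subset\Gamma(t)$ be compact and $r$ small. Take a maximal disjoint family of balls of radius $\Lambda r$ centered on $A$. By (F3), their number is at most $c_0^{-1}r^{-k}\|V_{t-r^2}\|(\{\dist(\cdot,A)\le\Lambda r\})$. The doubled balls cover $A$, so $r\to0$ gives $\Ha^k(A)\le C\|V_{t-}\|(A)$. For a.e.\ $t$, $V_t$ is integral and $\|V_{t-}\|=\|V_t\|$. A rectifiable set carrying $V_t$ then contains $\Ha^k$-almost all of $\Gamma(t)$, so $t$ is good.
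\end{proof}

We shall use the following version of the barrier principle; compare \cite[Section 10]{Ilm} and \cite{AS}.

\begin{lemma}\label{l:barrier}
Let $f\in C^2(\Omega\times[0,T])$ satisfy $f(\cdot,0)\le0$ on $\Gamma_0$. Suppose that the set $Z:=\{(x,t)\in\cM:t\le T,\ f(x,t)\ge0\}$ is compact, and that at each of its points
\begin{equation}\label{e:barrier}
\pa_tf-S\cdot\nabla^2f<0\qquad\text{for all $k$-planes $S$ with }S(\nabla f)=0 .
\end{equation}
Then $f\le0$ on $\cM\cap\{t<T\}$.
\end{lemma}

\begin{proof}
By compactness there is $a>0$ such that $\pa_tf-S\cdot\nabla^2f\le a|S(\nabla f)|^2$ on $Z$ for all $S$. Define $\Psi$ by $\Psi(0)=0$ and $\Psi'(s)=s_+^2\exp(as)$, so that $\Psi''\ge a\Psi'\ge0$. Use in \eqref{e:brakke} the function $\Psi(f)$, multiplied by a spatial cut-off equal to $1$ near the projection of $Z$. Since $\int h\cdot\nabla\phi\,d\|V_s\|=-\int S\cdot\nabla^2\phi\,dV_s$, we get for $t\le T$
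\[
\|V_t\|(\Psi(f))\le\int_0^t\!\!\int\Big(\Psi'(f)(\pa_tf-S\cdot\nabla^2f)-\Psi''(f)|S(\nabla f)|^2\Big)dV_s\,ds\le0 .
\]
Thus $\mu(\{f>0,\ t<T\})=0$.
\end{proof}

\subsection{Avoiding sets of small measure}

\begin{lemma}\label{l:avoid}
Let $P$ be a finite simplicial complex of dimension at most $D-m$, let $\beta\colon P\to\R^D$ be continuous, and let $\rho>0$. There is $\eta>0$ such that every $A\subset\R^D$ with $\Ha^m(A)<\eta$ is missed by some continuous $\beta'\colon P\to\R^D$ with $\sup|\beta'-\beta|<\rho$.
\end{lemma}

\begin{proof}
Choose a piecewise affine $\beta_1$ with $\sup|\beta_1-\beta|<\rho/2$. For $r\le1$, the $r$-neighborhood of $\beta_1(P)$ has volume at most $c\,r^m$, where $c$ depends on $\beta_1$. Covering $A$ by small sets, we see that $\{a-b:a\in A,\ b\in\beta_1(P)\}$ has outer Lebesgue measure at most $c'\Ha^m(A)$. If $\eta$ is small, some $v$ with $|v|<\rho/2$ lies outside this set. Take $\beta'=\beta_1+v$.
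\end{proof}

Any map sufficiently close to a blocked probe is again a blocked probe, as the linear homotopy shows.

\section{Existence of approximate flows}\label{sec:approx}

Fix $\eps\in(0,1)$ and set $m:=k+1$. Points of $\R^{n+2}$ are written $X=(x,z)$, and $\be$ is the unit vector in the $z$ direction. Set
\[
w(X):=\exp(-z/\eps),\qquad\Gamma_0^-:=\Gamma_0\times(-\infty,0],\qquad O:=(\Omega\times(-1,\infty))\setminus\Gamma_0^- .
\]
The set $O$ is open, and upward translations map it into itself.

\subsection{A spanning problem in the cylinder}
For $a\in\{0,1\}$, let $\cT_a$ be the family of continuous maps $\beta=(\gamma,\zeta)\colon P\to\Omega\times\R$ such that $\gamma$ is a blocked probe and $\zeta<-a$ on $Q$. Thus $\cT_1\subset\cT_0$.

\begin{definition}
$\cK$ is the family of relatively closed, countably $m$-rectifiable sets $K\subset\Omega\times\R$ which meet every map in $\cT_1$ and satisfy
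\[
\Gamma_0^-\subset K\subset\Gamma_0^-\cup\{z\ge-1\},\qquad I(K):=\int_{K\setminus\Gamma_0^-}w\,d\Ha^m<\infty .
\]
\end{definition}

On $\Gamma_0\times\R$ we have $\Ha^m=\Ha^k\times\Leb^1$ by \cite[3.2.23]{Federer}. Hence $\Gamma_0\times\R\in\cK$ and $\inf_\cK I\le\eps M$.

\begin{lemma}\label{l:competitors}
Let $K\in\cK$.
\begin{enumerate}
\item Let $\{\Phi_s\}_{0\le s<1}$ be a smooth isotopy of $\R^{n+2}$, with $\Phi_0=\mathrm{id}$ and $\Phi_s=\mathrm{id}$ outside a compact set $A\subset O$. Suppose that $\Phi_s\to F$ uniformly on $K$ as $s\uparrow1$, and that $F(K\cap A)$ is countably $m$-rectifiable with finite measure. Then $F(K)\in\cK$.
\item Let $\psi\in C_c^\infty(\{z>-1\};\R^+)$ and $\Phi_s(X):=X+s\psi(X)\be$, where $s>0$ and $s\|\nabla\psi\|_\infty<1$. Then $\Phi_s(K)\in\cK$.
\item There is $K^+\in\cK$ with $K^+\subset\Gamma_0^-\cup\{z\ge0\}$ and $I(K^+)\le I(K)$, which meets every map in $\cT_0$.
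\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $F(K)=(K\setminus\Int A)\cup F(K\cap A)$ is relatively closed, and $F(K\cap A)\subset A$. Suppose that $\beta\in\cT_1$ misses $F(K)$. By compactness it misses $\Phi_s(K)$ for some $s<1$, so $\Phi_s^{-1}\circ\beta$ misses $K$. But $\Phi_s^{-1}\circ\beta$ is homotopic to $\beta$ in $\Omega\times\R$ through maps which agree on $Q$. Hence it belongs to $\cT_1$, a contradiction.

(2) The diffeomorphism $\Phi_s$ preserves each vertical line and fixes $\{z\le-1\}$. Hence $\Phi_s^{-1}\circ\beta\in\cT_1$ whenever $\beta\in\cT_1$. Moreover,
\begin{equation}\label{e:push}
\Phi_s(\Gamma_0^-)=\{(x,z):x\in\Gamma_0,\ z\le s\psi(x,0)\}\supset\Gamma_0^- .
\end{equation}

(3) Let $K^+$ be the union of $\Gamma_0^-$ and the image of $K\cap\{z\ge-1\}$ under $(x,z)\mapsto(x,\max\{z,0\})$. This set is relatively closed. The map is $1$-Lipschitz, does not increase $w$, and sends $\Gamma_0^-$ into itself. Hence $I(K^+)\le I(K)$.

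Let $\Psi_\delta(x,z)$ be $(x,z)$ for $z\ge0$ and $(x,\delta z)$ for $z\le0$. Every point of $\Psi_\delta(K)$ is within distance $\delta$ of $K^+$. If $\beta\in\cT_0$ missed $K^+$, then for small $\delta>0$ the map $\Psi_\delta^{-1}\circ\beta$ would miss $K$ and belong to $\cT_1$. This is impossible.
\end{proof}

Choose $K_j\in\cK$ with $\delta_j:=I(K_j)-\inf_\cK I\to0$, and replace each $K_j$ by $K_j^+$. The varifolds $\var(K_j\setminus\Gamma_0^-,1)$ have uniformly bounded mass in each half-space $\{z\le b\}$. After passing to a subsequence, they converge to an $m$-varifold $W=W^\eps$ \emph{in the whole of} $\R^{n+2}$. Its weight is supported in $\{z\ge0\}$, and $\int w\,d\|W\|\le\eps M$. We do not exclude that $\|W\|$ charges $\Sigma\times\R$ or $\Gamma_0\times\{0\}$. Set
\[
K^\eps:=\Gamma_0^-\cup\big(\spt\|W\|\cap(\Omega\times\R)\big).
\]

\begin{proposition}\label{p:W}
The set $K^\eps$ meets every map in $\cT_0$. Moreover,
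\begin{equation}\label{e:EL}
\delta W(Y)=\frac1\eps\int Y\cdot S^\perp(\be)\,dW\qquad\text{for all }Y\in C_c^1(O;\R^{n+2}),
\end{equation}
and, for all $\psi\in C_c^1(\R^{n+2};\R^+)$,
\begin{equation}\label{e:vertical}
\int\Big(\frac\psi\eps\,|S^\perp(\be)|^2-S(\be)\cdot\nabla\psi\Big)dW\le\int_{\Gamma_0}\psi(x,0)\,d\Ha^k(x).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\beta\in\cT_0$ misses $K^\eps$. Take a compact neighborhood $A$ of its image in $(\Omega\times\R)\setminus K^\eps$. Then $\Ha^m(K_j\cap A)\to0$. Since $q=n+2-m$, Lemma \ref{l:avoid} gives, for large $j$, a map in $\cT_0$ with image in $A\setminus K_j$. This contradicts Lemma \ref{l:competitors}(3).

By approximation we may take $Y$ and $\psi$ smooth. Since $\spt\|W\|\subset\{z\ge0\}$, we may also assume that $\spt\psi\subset\{z>-1\}$. Let $Y$ be either a field supported in $O$, or $\psi\be$. Set $\Phi_s:=\mathrm{id}+sw^{-1}Y$. By Lemma \ref{l:competitors}, $\Phi_s(K_j)\in\cK$ for all small $s>0$ and all $j$. Let $b:=0$ in the first case, and let $b$ be the right-hand side of \eqref{e:vertical} in the second. Letting $j\to\infty$ in $-\delta_j\le I(\Phi_s(K_j))-I(K_j)$ and using \eqref{e:push}, we get
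\[
0\le\int\big((w\circ\Phi_s)\,J_S\Phi_s-w\big)\,dW+sb,
\]
where $J_S$ is the Jacobian along $S$. Here we used that the integrand is continuous with compact support. Divide by $s$ and let $s\downarrow0$ to find
\[
0\le\int\Big(S\cdot\nabla Y-\frac1\eps\,Y\cdot S^\perp(\be)\Big)dW+b .
\]
This is \eqref{e:vertical} in the second case. In the first case we apply it to $\pm Y$ and obtain \eqref{e:EL}.
\end{proof}

\subsection{Rectifiability and integrality}
We now show that $W$ has unit density in $O$. Results of this type are known for other spanning classes \cite{DDG,DDG2,FK}, and we follow their scheme. The tool is the Federer--Fleming projection \cite{FF}, applied to sets as in \cite{DS}. We give the details, since the projections have to preserve $\cK$.

Let $R\subset O$ be a closed cube, divided into $L^{n+2}$ equal cubes of side $\ell$, where $L\ge4$. A \emph{cell} is the relative interior of a face, of any dimension, of one of the small cubes. Let $\cS_i$ be the union of the cells of dimension at most $i$. Let $R'$ be the closed cube concentric with $R$ and of side $(L-2)\ell$.

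\begin{lemma}\label{l:FF}
There is $C_1=C_1(n)$ with the following property. Suppose that $K\in\cK$ and that
\begin{equation}\label{e:small}
\Ha^m(K\cap\sigma)+C_1\Ha^m(K\cap R\setminus\cS_m)<\ell^m\qquad\text{for every $m$-cell }\sigma .
\end{equation}
Then there is $K'\in\cK$ with $K'\setminus R=K\setminus R$ and $\Ha^m(K'\cap R)\le C_1\Ha^m(K\cap R\setminus R')$.
\end{lemma}

\begin{proof}
We first describe a single projection. Suppose that $H\in\cK$ and $H\cap\Int R\subset\cS_i$. Let $\sigma\subset\Int R$ be an $i$-cell, let $a\in\sigma\setminus H$, and let $p_a$ be the radial projection from $a$ onto the relative boundary of $\sigma$. We claim that
\begin{equation}\label{e:oneprojection}
(H\setminus\sigma)\cup p_a(H\cap\sigma)\in\cK .
\end{equation}
The set $O_\sigma:=(\Int R)\setminus(\cS_i\setminus\sigma)$ is open, and it meets the affine span of $\sigma$ exactly in $\sigma$. Take a smooth $\chi\ge0$ with $\{\chi>0\}=O_\sigma$. The flow of the field $\chi(X)(X-a)$ fixes $H\setminus\sigma$. As time tends to infinity, it moves each $X\in H\cap\clos\sigma$ monotonically along a ray to $p_a(X)$. The convergence is uniform by Dini's theorem, and $p_a$ is Lipschitz on the compact set $H\cap\clos\sigma$. So \eqref{e:oneprojection} follows from Lemma \ref{l:competitors}(1).

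If $i>m$, we can choose $a$ so that
\begin{equation}\label{e:average}
\Ha^m(p_a(H\cap\sigma))\le C\Ha^m(H\cap\sigma).
\end{equation}
Indeed, for $a\notin H$ in the concentric cube of half the size, the left-hand side is at most $C\int_{H\cap\sigma}(\ell/|X-a|)^m\,d\Ha^m(X)$. Since $i>m$, the average of this integral over $a$ is at most $C\Ha^m(H\cap\sigma)$, and almost every $a$ lies outside $H$.

Start from $K^{n+2}:=K$. For $i=n+2,\dots,m+1$, obtain $K^{i-1}$ from $K^i$ by projecting in each $i$-cell of $\Int R$ in turn, with centers satisfying \eqref{e:average}. Then $K^{i-1}\in\cK$ and $K^{i-1}\cap\Int R\subset\cS_{i-1}$. Cells contained in $R'$ are projected into $R'$, and points of $\cS_m$ do not move. Hence each of the quantities
\[
\Ha^m(K^i\cap R\setminus R'),\qquad\Ha^m\big(K^i\cap R\setminus(K\cap\cS_m)\big)
\]
grows at most by the factor $1+C$ at each stage. Let $C_1:=(1+C)^{n+2}$. By \eqref{e:small} and the bound on the second quantity, no $m$-cell is contained in $K^m$. We may therefore project once more in each $m$-cell of $\Int R$. The images of these projections are $\Ha^m$-null. The resulting set $K'$ satisfies $\Ha^m(K'\cap R)=\Ha^m(K^m\cap\pa R)$, and the bound on the first quantity concludes the proof.
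\end{proof}

\begin{proposition}\label{p:unit}
In $O$, the varifold $W$ is rectifiable with multiplicity one.
\end{proposition}

\begin{proof}
Write $\nu:=\|W\|$. If $R\subset O$ is compact, $K'\in\cK$ and $K'\setminus R=K_j\setminus R$, then
\begin{equation}\label{e:localmin}
\int_{K_j\cap R}w\,d\Ha^m\le\int_{K'\cap R}w\,d\Ha^m+\delta_j .
\end{equation}

\textbf{Step 1: rectifiability.} Suppose that $\nu(B_r(X))=o(r^m)$ at some $X\in O$. Let $R_r$ be the closed cube of side $r$ centered at $X$. Fix $L$ so large that $\lambda:=1-3/L$ satisfies $2C_1/(1+2C_1)\le\lambda^{n+3}$. For all small $r$, we have $\max_{R_r}w\le2\min_{R_r}w$ and $(1+C_1)\nu(R_r)<(r/L)^m$. Then Lemma \ref{l:FF} applies to $K_j$ in $R_r$ for large $j$. Letting $j\to\infty$ in \eqref{e:localmin}, we get
\[
\nu(R_{\lambda r})\le\nu(\Int R_r)\le2C_1\,\nu(R_r\setminus\Int R_r')\le2C_1\big(\nu(R_r)-\nu(R_{\lambda r})\big).
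\]
Thus $\nu(R_{\lambda r})\le\lambda^{n+3}\nu(R_r)$ for all small $r$, and $\nu(B_r(X))=O(r^{n+3})$.

For any Radon measure $\nu$ on $\R^{n+2}$, the points where $\nu(B_r(X))=o(r^{n+2})$ form a $\nu$-null set. Hence the upper $m$-density of $\nu$ is positive $\nu$-a.e.\ in $O$. By \eqref{e:EL}, $W$ has locally bounded first variation in $O$. These two properties imply rectifiability, by Allard's theorem \cite[5.5(1)]{Allard}.

\textbf{Step 2: blow-up.} At $\nu$-a.e.\ $X\in O$, the blow-ups of $W$ converge as varifolds to $\var(T,\theta)$, for an $m$-plane $T$ and a constant $\theta\in(0,\infty)$. Fix such a point. Choose $r_l\to0$ and $j_l\to\infty$ such that $\delta_{j_l}=o(r_l^m)$ and the sets $\tilde K_l:=(K_{j_l}-X)/r_l$ satisfy $\var(\tilde K_l,1)\to\var(T,\theta)$. Let $\cK_l$ be the image of $\cK$ under the same rescaling.

Use orthonormal coordinates $(y,v)\in T\times T^\perp$, and set $R:=[-1,1]^{n+2}$ and $R^*:=[-2,2]^{n+2}$. By \eqref{e:localmin},
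\begin{equation}\label{e:blowmin}
\liminf_l\Ha^m(K_l'\cap R^*)\ge4^m\theta\qquad\text{if }K'_l\in\cK_l\text{ and }K_l'\setminus R^*=\tilde K_l\setminus R^* .
\end{equation}
Take $\alpha\in C_c^\infty((-2,2)^m;[0,1])$ equal to $1$ on $[-1,1]^m$. Take a smooth non-increasing function $b$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
\Phi_s(y,v):=\big(y,(1-s\,\alpha(y)\,b(|v|))\,v\big).
\]
For $0\le s<1$ these maps are diffeomorphisms, equal to the identity outside $R^*$. Hence $\hat K_l:=\Phi_1(\tilde K_l)\in\cK_l$ for large $l$. The map $\Phi_1$ is smooth and proper, and it fixes $T$. The area formula and varifold convergence therefore give
\begin{equation}\label{e:upper}
\limsup_l\Ha^m(\hat K_l\cap A)\le\theta\,\Ha^m(T\cap A)\qquad\text{for all compact }A.
\end{equation}
Also $\hat K_l\cap R\setminus T\subset\Phi_1(\tilde K_l\cap R^*\cap\{|v|\ge1\})$, so
\begin{equation}\label{e:flat}
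\Ha^m(\hat K_l\cap R\setminus T)\to0 .
\end{equation}
Combining \eqref{e:blowmin} with \eqref{e:upper} for $A=R^*\setminus\Int R$, we obtain
\begin{equation}\label{e:blowmin2}
\liminf_l\Ha^m(K_l'\cap R)\ge2^m\theta\qquad\text{if }K'_l\in\cK_l\text{ and }K_l'\setminus R=\hat K_l\setminus R .
\end{equation}

\textbf{Step 3: the multiplicity.} The choice $K_l'=\hat K_l$ in \eqref{e:blowmin2}, together with \eqref{e:flat}, gives $\theta\le1$. Suppose that $\theta<1$. Subdivide $R$ with $L$ even, so that $T\cap R\subset\cS_m$. By \eqref{e:upper} and \eqref{e:flat}, $\hat K_l$ satisfies \eqref{e:small} for large $l$. Lemma \ref{l:FF}, \eqref{e:blowmin2} and \eqref{e:upper} then yield
\[
2^m\theta\le C_1\theta\big(2^m-(2-4/L)^m\big).
\]
This is false for large $L$. Hence $\theta=1$.
\end{proof}

\subsection{The translating flows}
For $t\ge0$, let $W_t^\eps$ be the restriction to $O$ of the translate of $W$ by $-(t/\eps)\be$. Fix once and for all $\vartheta\in C_c^\infty((0,1);\R^+)$ with $\int\vartheta=1$, and regard it as a function of $z$.

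\begin{proposition}\label{p:approx}
$\{W^\eps_t\}_{t\ge0}$ is an $m$-dimensional Brakke flow in $O$. For all $T\ge0$, $b\in\R$ and $\varphi\in C_c^1(\Omega;\R^+)$,
\begin{gather}
\|W^\eps_T\|(\{b\le z\le b+1\})\le CM,\label{e:slab}\\
\|W_T^\eps\|(\vartheta)+\int_0^T\!\!\int\vartheta\,|h|^2\,d\|W^\eps_t\|dt\le(1+C\eps)M,\label{e:approxenergy}\\
\|W_0^\eps\|(\varphi\vartheta)\le\int_{\Gamma_0}\varphi\,d\Ha^k+C\sqrt\eps\,M\|\varphi\|_{C^1}.\label{e:approxinitial}
\end{gather}
\end{proposition}

\begin{proof}
Since $O+(t/\eps)\be\subset O$, Proposition \ref{p:unit} and \eqref{e:EL} show that $W_t^\eps$ is integral, with $h=-S^\perp(\be)/\eps$. For $\phi\in C_c^1(O\times\R^+)$,
\[
\frac d{dt}\|W_t^\eps\|(\phi)=\int\Big(\pa_t\phi-\frac1\eps\nabla\phi\cdot\be\Big)d\|W_t^\eps\|=\int(\pa_t\phi+\nabla\phi\cdot h)\,d\|W_t^\eps\|-\frac1\eps\,\delta W_t^\eps(\phi\be).
\]
By \eqref{e:EL}, $\delta W_t^\eps(\phi\be)=\eps\int\phi|h|^2\,d\|W_t^\eps\|$. Hence \eqref{e:brakke} holds, with equality.

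The measure $\|W\|$ is finite on each $\{z\le b\}$. So \eqref{e:vertical} extends, by cutting off, to bounded $\psi\ge0$ which have bounded gradient and vanish for large $z$. Let $\xi(z):=\int_z^\infty\vartheta$. The choice $\psi=\xi(z-b)$ gives
\begin{equation}\label{e:basic}
\int\Big(\frac{\xi(z-b)}\eps\,|S^\perp(\be)|^2+\vartheta(z-b)\,|S(\be)|^2\Big)dW\le M .
\end{equation}
Letting $b\to\infty$, we find
\begin{equation}\label{e:tilt}
\int|S^\perp(\be)|^2\,dW\le\eps M .
\end{equation}
Hence we may replace $|S(\be)|^2$ by $1$ in \eqref{e:basic}, if we replace $M$ by $(1+C\eps)M$. As $b$ is arbitrary, $\|W\|(\{b\le z\le b+1\})\le CM$, which gives \eqref{e:slab}. The choice $b=T/\eps$ gives \eqref{e:approxenergy}, because $\int_0^T\vartheta(z-t/\eps)\,dt\le\eps\,\xi(z-T/\eps)$.

Finally take $\psi=\varphi(x)\xi(z)$. Since $S(\be)\cdot\nabla\varphi=-S^\perp(\be)\cdot\nabla\varphi$, we get
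\[
\int\varphi\vartheta\,|S(\be)|^2\,dW\le\int_{\Gamma_0}\varphi\,d\Ha^k+\|\nabla\varphi\|_\infty\int_{\{0\le z\le1\}}|S^\perp(\be)|\,dW .
\]
Now \eqref{e:approxinitial} follows from \eqref{e:tilt} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Brakke's inequality and the spanning property of the limit}\label{sec:limit}

\subsection{The limit flow}
By \eqref{e:slab} and (F4), there are $\eps_l\to0$ and a Brakke flow $\{\tilde V_t\}$ in $\Omega\times(0,\infty)$ such that $\|W_t^{\eps_l}\|\to\|\tilde V_t\|$ there, for all $t\ge0$. Define measures on $\Omega$ by $\mu_t(\varphi):=\|\tilde V_t\|(\varphi\vartheta)$. The next argument is that of \cite[Section 8]{Ilm}.

\begin{proposition}\label{p:limit}
For all but countably many $t$, $\|\tilde V_t\|=\mu_t\times\Leb^1$. There is a Brakke flow $\{V_t\}_{t\ge0}$ in $\Omega$ which starts from $\Gamma_0$, satisfies \eqref{e:energy}, and has $\|V_t\|=\mu_t$ for $t>0$.
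\end{proposition}

\begin{proof}
Let $\phi\in C_c^2(\Omega\times(0,\infty);\R^+)$ and $a>0$, and set $\phi^a(x,z):=\phi(x,z-a)$. Then $\|W^\eps_t\|(\phi^a)=\|W^\eps_{t+\eps a}\|(\phi)$. By (F1) and \eqref{e:slab}, there is a constant $c_\phi$ such that
\[
\|\tilde V_s\|(\phi)-c_\phi(s-t)\le\|\tilde V_t\|(\phi^a)\le\|\tilde V_t\|(\phi)\qquad\text{for all }s>t .
\]
So $\|\tilde V_t\|$ is invariant under vertical translations whenever $\|\tilde V_{t+}\|=\|\tilde V_t\|$. This proves the first claim.

Consider such a time at which, in addition, $\tilde V_t$ is integral and has generalized mean curvature. Blow-ups of $\mu_t\times\Leb^1$ are products. Hence $\mu_t$ has a.e.\ an approximate tangent $k$-plane with integer multiplicity, and it is the weight of an integral varifold $V_t$. The varifold $\tilde V_t$ is the product of $V_t$ with $(0,\infty)$, and therefore $h((x,z),\tilde V_t)=(h(x,V_t),0)$. For the remaining $t>0$, let $V_t$ be any varifold with weight $\mu_t$.

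Brakke's inequality for $\tilde V_t$, tested with $\phi(x,t)\vartheta(z)$, is \eqref{e:brakke} for the measures $\mu_t$. By \eqref{e:approxinitial}, $\mu_0\le\Ha^k\mres\Gamma_0$. So \eqref{e:brakke} remains true if we set $V_0:=\var(\Gamma_0,1)$. Finally, \eqref{e:energy} follows from \eqref{e:approxenergy} by lower semicontinuity.
\end{proof}

From now on $\{V_t\}$ is this flow, and $\cM$ is its track.

\subsection{Spanning in space-time}

\begin{lemma}\label{l:kuratowski}
If $(x_l,z_l)\in K^{\eps_l}$ and $(x_l,\eps_lz_l)\to(x,t)\in\Omega\times\R^+$ along a subsequence, then $(x,t)\in\cM$.
\end{lemma}

\begin{proof}
Suppose first that $t>0$, and set $t_l:=\eps_l(z_l-1)$. Then $t_l\to t$, and $(x_l,1)\in\spt\|W^{\eps_l}_{t_l}\|$ for large $l$. Let $s<t$ be close to $t$. Apply (F3) in dimension $m$, with $r^2=t_l-s$, and let $l\to\infty$. We obtain $\|\tilde V_s\|(B_{2\Lambda\sqrt{t-s}}((x,1)))>0$. Hence $\|V_s\|(B_{2\Lambda\sqrt{t-s}}(x))>0$ for almost all such $s$, and $(x,t)\in\spt\mu$.

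Suppose now that $t=0$ and $x\notin\Gamma_0$. Choose $r<1/2$ with $U_r(x)\subset\Omega\setminus\Gamma_0$. The ball $U_r((x,-1/2))$ lies in $O$ and is not charged by $\|W_0^\eps\|$. By (F2), $\|W_s^\eps\|(U_{r/2}((x,-1/2)))=0$ for $0\le s\le s_0:=r^2/(4m)$. This means that $K^\eps$ does not meet $U_{r/2}(x)\times(-\infty,s_0/\eps-1/2]$. Since $s_0$ does not depend on $\eps$, this contradicts $(x_l,\eps_lz_l)\to(x,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Property (4) follows from Lemma \ref{l:track} and \eqref{e:energy}.

(1) The map $(\gamma,\tau/\eps_l-1)$ belongs to $\cT_0$. By Proposition \ref{p:W}, it sends some $p_l\in P$ into $K^{\eps_l}$. Along a subsequence $p_l\to p$, and Lemma \ref{l:kuratowski} gives $(\gamma(p),\tau(p))\in\cM$.

(2) We prove more generally that, for every blocked probe $\gamma$ and every $t\ge0$,
\begin{equation}\label{e:slice}
(\gamma(Q)\times[0,t])\cap\cM=\emptyset\quad\Longrightarrow\quad\gamma(P)\cap\spt\|V_t\|\ne\emptyset .
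\end{equation}
Suppose that this fails. By (F2) and compactness, there is $t'>t$ such that $\gamma(P)\times(t,t']$ misses $\cM$. Then $\gamma(Q)\times[0,t']$ misses $\cM$, and so does $\gamma(A)\times[0,t']$ for some open $A\supset Q$ in $P$. Take a continuous $\tau\colon P\to[0,t']$ equal to $0$ on $Q$ and to $t'$ outside $A$. Then $(\gamma,\tau)$ misses $\cM$, contrary to (1).

The case $Q=\emptyset$ of \eqref{e:slice} is the first claim in (2). It implies that each anchored point lies in $\clos(\spt\|V_t\|)$, which gives the second.

(3) Let $A$ be open with compact closure in $\Omega$, and let $\Pi$ be a plane as in the definition of tautness. Around any finitely many points of $\Pi\cap\Gamma_0\cap A$ we can choose disjoint blocked discs in $\Pi\cap A$. Their boundaries miss $\Gamma(0)=\Gamma_0$, and $\cM$ is relatively closed. So, by \eqref{e:slice}, each disc meets $\Gamma(t)$ for all small $t$. Thus
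\[
\Ha^0(\Gamma_0\cap A\cap\Pi)\le\liminf_{t\downarrow0}\Ha^0(\Gamma(t)\cap A\cap\Pi).
\]
Take good times $t_j\downarrow0$. By \eqref{e:crofton} and Fatou's lemma,
\[
\Ha^k(\Gamma_0\cap A)\le\liminf_j\Ha^k(\Gamma(t_j)\cap A)\le\liminf_j\|V_{t_j}\|(A)\le\|V_{0+}\|(\clos A).
\]
Hence $\|V_{0+}\|(\Omega)\ge M$. Since $\|V_{0+}\|\le\Ha^k\mres\Gamma_0$ by (F1), the two measures are equal.
\end{proof}

\section{Boundary behavior in a domain}\label{sec:boundary}

In this section $k=n$.

\subsection{Partitions give blocked probes}

\begin{lemma}\label{l:partition}
Let Assumption \ref{ass:domain} hold, and let $\Sigma=\pa\Gamma_0$.
\begin{enumerate}
\item Every path in $U$ from $E_{0,i}$ to $E_{0,j}$, $i\neq j$, with its end points as $Q$, is a blocked probe.
\item Every point of $\Sigma$ is anchored.
\item If $\Ha^n(\Gamma_0\setminus\bigcup_i\pa^*E_{0,i})=0$, then $\Gamma_0$ is taut.
\end{enumerate}
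\end{lemma}

\begin{proof}
The function
\[
u(x):=\frac{\dist(x,\Gamma_0)}{\dist(x,\Gamma_0)+\dist(x,\R^{n+1}\setminus U)}
\]
is continuous on $\Omega$. It equals $0$ on $\Gamma_0$ and $1$ on $\Omega\setminus U$. Fix $i$. Then $a:=u\chi_{E_{0,i}}$ is continuous on $U$, and $b:=(u-1)\chi_{E_{0,i}}$ is continuous on $\Omega\setminus\Gamma_0$. These two open sets cover $\Omega$, and $a-b$ is integer valued. So $a$ and $b$ define a continuous map $f\colon\Omega\to\R/\mathbb Z$.

For a path $\gamma\colon[0,1]\to\Omega$, let $\Delta(\gamma)$ be the increment of a continuous real lift of $f\circ\gamma$. Set $\iota(\gamma):=\Delta(\gamma)$ for loops. For paths with end points outside $\Gamma_0$, set
\[
\iota(\gamma):=\Delta(\gamma)-b(\gamma(1))+b(\gamma(0)).
\]
In both cases $\iota$ is an integer which depends continuously on $\gamma$, and it vanishes if $\gamma$ misses $\Gamma_0$. Hence $\gamma$ is blocked if $\iota(\gamma)\ne0$.

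(1) For such a path $a\circ\gamma$ is a lift, and $\iota(\gamma)=-1$.

(2) Let $x\in\Sigma$ lie in the closures of $F_i$ and $F_j$, with $i\ne j$. Since $U$ is Lipschitz, $x$ has arbitrarily small neighborhoods $A$ which are homeomorphic to a ball in such a way that $A\cap U$ corresponds to an open half-ball. Pick $y_i\in F_i\cap A$ and $y_j\in F_j\cap A$. The point $y_i$ has a neighborhood whose intersection with $U$ is connected and misses $\Gamma_0$. This intersection is contained in $E_{0,i}$. The same holds for $y_j$ and $E_{0,j}$.

Go from $y_i$ to $y_j$ along an arc with interior in $A\cap U$, and return along an arc with interior in $A\setminus\clos U$. This is a loop in $A\cap\Omega$. On the first arc, the lift $a\circ\gamma$ goes from $1$ to $0$. On the second, $f$ is constant. Thus $\iota=-1$.

(3) By \eqref{e:crofton}, almost every line $\Pi$ meets $\Gamma_0$ in a finite subset of $\bigcup_i\pa^*E_{0,i}$. By the slicing theorem for $BV$ functions \cite[Theorem 3.108]{AFP}, for almost every $\Pi$ the restriction of $\chi_{E_{0,i}}$ to $\Pi$ jumps at each point of $\Pi\cap\pa^*E_{0,i}$. A short segment of $\Pi$ centered at such a point has exactly one end in $E_{0,i}$. It is blocked by (1).
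\end{proof}

\subsection{Mean convex domains confine the flow}
For a bounded $C^2$ domain $U$, let $d\in C^2(\R^{n+1})$ be a truncation of the signed distance from $\pa U$. Thus $d<0$ in $U$, $d>0$ outside $\clos U$, $d$ is the signed distance near $\pa U$, and $d$ is constant outside a compact set. Near $\pa U$ we have $\nabla^2d\,(\nabla d)=0$ and $\Delta d=\sum_i\kappa_i/(1+d\kappa_i)$, where the $\kappa_i$ are the principal curvatures at the nearest boundary point. If $U$ is mean convex, it follows that there is $c_1=c_1(U)$ with
\begin{equation}\label{e:distance}
S\cdot\nabla^2d\ge-c_1\big(|d|+|S(\nabla d)|\big)\qquad\text{on $\R^{n+1}$, for all $n$-planes }S .
\end{equation}

\begin{proposition}\label{p:confine}
Let $U$ be a bounded mean convex $C^2$ domain with $\Gamma_0\subset U$ and $\Sigma\subset\clos U$. Then every Brakke flow in $\Omega$ starting from $\Gamma_0$ has $\Gamma(t)\subset U$ for all $t$. If the mean curvature is positive at $x_0\in\pa U\setminus\Sigma$, then some neighborhood of $x_0$ misses $\Gamma(t)$ for all $t$.
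\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $\eta>0$, $\lambda>c_1$ and $f:=\exp(-\lambda t)\,d-\eta$. For any $T$, the set $Z$ of Lemma \ref{l:barrier} is bounded by Lemma \ref{l:track}. It lies in $\{d\ge\eta\}$, away from $\Sigma$, so it is compact. On $Z$, if $S(\nabla f)=0$, then \eqref{e:distance} gives
\[
\pa_tf-S\cdot\nabla^2f\le\exp(-\lambda t)(c_1-\lambda)\,d<0 .
\]
By Lemma \ref{l:barrier}, and since $\eta$ and $T$ are arbitrary, $d\le0$ on $\cM$.

\textbf{Step 2.} Let $x_0\in\pa U\setminus\Sigma$. Take $r$ so small that $B_r(x_0)$ misses the closed set $\Gamma_0\cup\Sigma$, and that $d$ is the signed distance there. Set
\[
y:=x-x_0,\qquad\rho:=(r^2-|y|^2)_+,\qquad f:=d+\exp(-\lambda t)\rho^3-\eta,
\]
where $\lambda\ge0$ and $\eta>0$. Then $f(\cdot,0)<0$ on $\Gamma_0$. By Step 1, on $Z$ we have $\rho>0$ and $|d|\le\exp(-\lambda t)\rho^3\le r^6$. In particular $Z$ is compact.

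At a point of $Z$, Taylor's formula and $d(x_0)=0$ give $|y\cdot\nabla d|\le|d|+c(U)r^2$. Also $|\nabla d|=1$ and $|\nabla f-\nabla d|\le6r^5$. Hence, if $r$ is small, independently of $\lambda$ and $\eta$, the plane $S=(\nabla f)^\perp$ satisfies
\[
|S(y)|^2\ge|y|^2-r^2/2=r^2/2-\rho .
\]
Moreover $|S(\nabla d)|\le6r\exp(-\lambda t)\rho^2$ and $S\cdot\nabla^2\rho^3=24\rho|S(y)|^2-6n\rho^2$. Using \eqref{e:distance}, we obtain
\[
\pa_tf-S\cdot\nabla^2f\le\exp(-\lambda t)\,\rho\,\Big(-(\lambda-c_1)\rho^2+(6c_1r+6n+24)\rho-12r^2\Big).
\]
For large $\lambda$, the quadratic polynomial in $\rho$ is negative everywhere. Lemma \ref{l:barrier} and $\eta\downarrow0$ give $d+\exp(-\lambda t)\rho^3\le0$ on $\cM$. Hence $x_0\notin\Gamma(t)$ for all $t$.

If $\Delta d(x_0)>0$, we may take $\lambda=0$. Indeed, $S\cdot\nabla^2f\to\Delta d(x_0)$ uniformly on $B_r(x_0)$ as $r\to0$, so \eqref{e:barrier} holds for small $r$. Then $\Gamma(t)$ never meets the neighborhood $\{d+\rho^3>0\}$ of $x_0$.
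\end{proof}

\subsection{Motion of the complementary regions}
The next proposition holds for every Brakke flow of codimension one with finite energy, however it was constructed. Its last step uses an idea from \cite{MR,ST24}: the vector $(h,1)$ is tangent to the space-time measure.

\begin{proposition}\label{p:phases}
Let $\{V_t\}$ be an $n$-dimensional Brakke flow in a bounded open set $U\subset\R^{n+1}$, which starts from a set $\Gamma_0$ as in (B2) and satisfies \eqref{e:energy}. Let $\E_1,\E_2,\dots$ be disjoint unions of connected components of $(U\times\R^+)\setminus\cM$. Then the slices $E_i(t):=\{x:(x,t)\in\E_i\}$ satisfy (3), (4) and (5) of Theorem \ref{thm:main2}.
\end{proposition}

\begin{proof}
We use Lemma \ref{l:track} with $U$ in place of $\Omega$.

\textbf{Step 1: the swept volume.} Fix $0\le t_1<t_2$, and define
\[
Z:=\bigcup_{t_1\le s\le t_2}\Gamma(s),\qquad\lambda(A):=\int_{t_1}^{t_2}\!\!\int_A|h|\,d\|V_t\|dt .
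\]
Let $x\in\Gamma(s)\setminus\Gamma(t_1)$ with $t_1<s\le t_2$. For small $r$, take a cut-off $\phi$ equal to $1$ on $B_{\Lambda r}(x)$, supported in $B_{2\Lambda r}(x)$, and with $|\nabla\phi|\le C/r$. Then $\|V_{t_1}\|(\phi)=0$, and (F3) and \eqref{e:brakke} give
\[
c_0r^n\le\|V_{s-r^2}\|(\phi)\le\frac Cr\,\lambda(B_{2\Lambda r}(x)).
\]
So the lower $(n+1)$-density of $\lambda$ is at least $1/C$ on $Z\setminus\Gamma(t_1)$. Also $\Leb^{n+1}(\Gamma(t_1))=0$. By the density theorem \cite[Theorem 3.2]{Simon},
\begin{equation}\label{e:swept}
\Leb^{n+1}\mres Z\le C\lambda .
\end{equation}
If $x\notin Z$, the segment $\{x\}\times[t_1,t_2]$ lies in one component. Hence $E_i(t_1)\triangle E_i(t_2)\subset Z$, and each point lies in at most two of these sets. By \eqref{e:energy}, $\lambda(U)\le M\sqrt{t_2-t_1}$. This proves (4).

\textbf{Step 2: the perimeters.} We have $U\cap\pa E_i(t)\subset\Gamma(t)$. Hence $E_i(t)$ has finite perimeter in $U$, and $\pa^*E_i(t)\subset\Gamma(t)$. A point lies in at most two reduced boundaries of disjoint sets. This proves (3) at good times. For general $t$, take good times decreasing to $t$, and use (4), the lower semicontinuity of perimeter, and $\|V_{t+}\|\le\|V_t\|$.

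\textbf{Step 3: the velocity.} Drop the index $i$, work in $U\times(0,\infty)$, and write $D=(\nabla,\pa_t)$. By Step 2, $|\nabla\chi_\E|\le\mu$. Applying \eqref{e:swept} to difference quotients in time gives $|\pa_t\chi_\E|\le C|h|\mu$. So $\E$ has locally finite perimeter, and $|D\chi_\E|=g\mu$ for some $g\in L^1_{loc}(\mu)$. By \eqref{e:brakke}, the distribution $\phi\mapsto\int(h,1)\cdot D\phi\,d\mu$ is non-negative. Hence there is a Radon measure $\sigma$ with
\begin{equation}\label{e:divergence}
\int(h,1)\cdot D\phi\,d\mu=\int\phi\,d\sigma\qquad\text{for all }\phi\in C_c^1(U\times(0,\infty)).
\end{equation}

At $|D\chi_\E|$-a.e.\ point $p$, the following hold: $p\in\pa^*\E$; $p$ is a $\mu$-Lebesgue point of $g$ and $h$, with $g(p)>0$; and $\sigma(B_r(p))=O(\mu(B_r(p)))$. By De Giorgi's theorem, the $(n+1)$-dimensional blow-ups of $\mu$ at $p$ then converge to $g(p)^{-1}\Ha^{n+1}\mres T$, where $T$ is the tangent hyperplane of $\pa^*\E$. In particular $\sigma(B_r(p))=O(r^{n+1})$. Test \eqref{e:divergence} with $r^{-n}\phi((\cdot-p)/r)$ and let $r\to0$. We get
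\[
\int_T(h(p),1)\cdot D\phi\,d\Ha^{n+1}=0\qquad\text{for all }\phi\in C_c^1(\R^{n+2}),
\]
which forces $(h(p),1)\in T$. Therefore $(h,1)\cdot D\chi_\E=0$, that is,
\[
\pa_t\chi_\E=-h\cdot\nabla\chi_\E=(h\cdot\nu_{E(t)})\,\big(\Ha^n\mres\pa^*E(t)\big)\,dt .
\]
Together with the continuity in (4), this gives \eqref{e:volume} for $\phi\in C_c^1(U\times\R^+)$. No spatial derivative of $\phi$ appears in \eqref{e:volume}, so the general case follows by dominated convergence.
\end{proof}

\subsection{Proofs of the results in a domain}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The first paragraph of the statement follows from Theorem \ref{thm:main} and Lemma \ref{l:partition}. Assume (B5). Proposition \ref{p:confine}, applied to each domain of the family, gives $\Gamma(t)\subset U$. Since $\Gamma(t)$ is relatively closed in $\Omega$,
\[
\pa\Gamma_0\subset(\clos(\spt\|V_t\|))\setminus U\subset(\clos\Gamma(t))\setminus U\subset\pa\Gamma_0 .
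\]
So $\{V_t\}$ is a Brakke flow in $U$ with fixed boundary $\pa\Gamma_0$.

The components of $(U\times\R^+)\setminus\cM$ are relatively open and path connected. None of them meets both $E_{0,i}\times\{0\}$ and $E_{0,j}\times\{0\}$ with $i\ne j$. Indeed, a path $(\gamma,\tau)$ joining these two sets in $U\times\R^+$ meets $\cM$, by Lemma \ref{l:partition}(1) and Theorem \ref{thm:main}(1).

Let $\E_i$ be the union of the components which meet $E_{0,i}\times\{0\}$. Add to $\E_1$ the components, if any, which do not reach $t=0$. The slices $E_i(t)$ satisfy $E_i(0)=E_{0,i}$. They satisfy (1), because $\Gamma(t)$ has empty interior. If $x\in U$ lies outside the compact set $\conv(\Gamma_0\cup\pa\Gamma_0)$, then $\{x\}\times\R^+$ misses $\cM$; this completes (2). The remaining claims are Proposition \ref{p:phases}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $x_0\in\pa U$ and $a>0$ with $\Delta d(x_0)<-a$. Take $r$ so small that on $B_r(x_0)$ the function $d$ is the signed distance and $\Delta d<-a$, and that $\pa B_r(x_0)$ meets $\pa U$ transversally. Then
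\[
\Gamma_0:=U\cap\pa B_r(x_0),\qquad E_{0,1}:=U\cap U_r(x_0),\qquad E_{0,2}:=U\setminus B_r(x_0)
\]
satisfy Assumption \ref{ass:domain}. Consider any Brakke flow in $\R^{n+1}\setminus\pa\Gamma_0$ starting from $\Gamma_0$. By Lemma \ref{l:track}, $\Gamma(t)\subset B_r(x_0)$.

Let $T:=r/a$ and $f:=-d-r+at$. Then $f(\cdot,0)\le0$ on $\Gamma_0$. For $T'<T$, the set $\cM\cap\{f\ge0,\ t\le T'\}$ stays away from $\pa U$, so it is compact. On it, $\pa_tf-S\cdot\nabla^2f=a+\Delta d<0$ for $S=(\nabla d)^\perp$. By Lemma \ref{l:barrier}, $d\ge at-r$ on $\Gamma(t)$ for all $t<T$. By (F3), each point of $\Gamma(T)$ is a limit of points of $\Gamma(t)$ as $t\uparrow T$. Hence $d\ge0$ on $\Gamma(T)$, which is the first claim.

A Brakke flow in $U$ with $\clos\cM\subset(U\cup\pa\Gamma_0)\times\R^+$, extended by zero, is a Brakke flow in $\R^{n+1}\setminus\pa\Gamma_0$. If it starts from $\Gamma_0$, then $V_T=0$ by the first claim, and \eqref{e:boundary} fails.
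\end{proof}

\section{Applications to Plateau's problem}\label{sec:plateau}

\begin{proof}[Proof of Corollary \ref{cor:main}]
As in \cite[Section 7]{ST21}, \eqref{e:energy} provides good times $t_j\to\infty$ with $\int|h|^2\,d\|V_{t_j}\|\to0$. By Allard's compactness theorem \cite[6.4]{Allard}, a subsequence of $V_{t_j}$ converges to a stationary integral varifold $V_\infty$ in $\Omega$, of mass at most $M$.

Suppose that a closed blocked probe misses $\spt\|V_\infty\|$. Take a compact neighborhood $A$ of its image in $\Omega\setminus\spt\|V_\infty\|$. Then $\Ha^k(\Gamma(t_j)\cap A)\le\|V_{t_j}\|(A)\to0$. By Lemma \ref{l:avoid}, for large $j$ some closed blocked probe misses $\Gamma(t_j)$. This contradicts Theorem \ref{thm:main}(2). The claim on anchored points follows.

For the last claim, by Lemma \ref{l:partition}(2) it suffices to show that $\spt\|V_\infty\|\subset U$. If $U$ is strictly convex, this holds because $\conv(\Gamma_0\cup\pa\Gamma_0)$ meets $\pa U$ only in $\pa\Gamma_0$. If $\pa U$ has positive mean curvature, it follows from Proposition \ref{p:confine}.
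\end{proof}

\begin{remark}
Let $k=n\ge2$, and let $\mathcal C$ be a family of smooth embedded loops in $\Omega$ which is closed under homotopy. Suppose that $\Gamma_0$ is $\mathcal C$-spanning in the sense of \cite{HP,DGM}, that is, it meets every loop in $\mathcal C$. Smooth embedded loops are dense among continuous ones, so each loop in $\mathcal C$ is a blocked probe. Hence $\spt\|V_t\|$ is $\mathcal C$-spanning for all $t\in[0,\infty]$. In \cite[Section 7]{ST21} such a conclusion is obtained for the family of all non-trivial loops, under an extra condition on the labels.
\end{remark}

\begin{example}\label{ex:manifolds}
Let $N_1,\dots,N_J$ be compact, piecewise smooth, embedded $k$-manifolds in $\R^{n+1}$, with or without boundary. They may be non-orientable, and they may cross or overlap each other. Set $\Sigma:=\bigcup_i\pa N_i$ and $\Gamma_0:=(\bigcup_iN_i)\setminus\Sigma$.

Consider a probe for which $P$ is a $q$-sphere or a $q$-disc, and $Q=\pa P$. Its intersection number mod $2$ with $N_i$ is invariant under homotopies of probes, so the probe is blocked if this number is odd. Almost every $q$-plane meets each $N_i$ transversally, at finitely many smooth points. Hence $\Gamma_0$ is taut. Near each point of $\pa N_i$ there are small $q$-spheres linking $\pa N_i$ once. Since $\Ha^k(\Sigma)=0$, Lemma \ref{l:avoid} lets us move them slightly so that they miss $\Sigma$. Hence every point of $\Sigma$ is anchored.

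We obtain a Brakke flow with fixed boundary $\Sigma$ which attains $\Ha^k\mres\Gamma_0$ continuously. Examples are a Seifert surface of any knot, the cone over the edges of a tetrahedron, and any finite tree in $\R^{n+1}$ with its end points fixed.
\end{example}

We close with two remarks on the limits of these results.

\begin{remark}
Some hypothesis is needed both for \eqref{e:boundary} and for continuity at $t=0$. Let $k=1$, let $\Sigma$ be one end point of a closed segment, and let $\Gamma_0$ be the rest of the segment. Any Brakke flow in $\Omega$ starting from $\Gamma_0$ stays in the segment, by Lemma \ref{l:track}. For a.e.\ $t$, $h$ is perpendicular to the segment \cite[5.8]{Brakke}. The multiplicity is then constant on the open half-line containing $\Gamma_0$, and so it is zero. Thus every such flow vanishes at once. We do not claim, however, that anchoring and tautness are necessary conditions.
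\end{remark}

\begin{remark}
The flow constructed here depends on $\Gamma_0$ and $\Sigma$, but not on a labelling of the complement. The scheme of \cite{ST21} can produce different flows from different labellings, and we do not assert that our flow is one of them. As in \cite{ST21}, the test functions in \eqref{e:brakke} vanish near $\Sigma$. For smooth $\Sigma$, it would be interesting to know whether our flow satisfies Brakke's inequality up to the boundary, as the flows of \cite{White} do.
\end{remark}

\end{document}
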